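\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CU}{\mathcal U}
\newcommand{\Lloc}{L^1_{loc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Maximal and large solutions]{Maximal and large solutions of semilinear elliptic equations by a single monotone limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be continuous and nondecreasing, with $g(0)\geq 0$, and let it satisfy the Keller--Osserman condition. Marcus and V\'eron proved that, if $-\Delta u+g(u)=0$ has a subsolution in $\Omega$, then $-\Delta u+g(u)=f$ has a maximal solution for every nonnegative $f\in\Lloc(\Omega)$. They also proved that this solution is large when $\partial\Omega$ is compact and satisfies the Wiener criterion. We give a short proof of these results and of the existence of minimal large solutions. One increasing sequence yields the least solution above an arbitrary family of subsolutions, and each assertion follows by choosing the family. The Wiener criterion is applied only to the Laplace equation.
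\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\R^N$, $N\geq2$, and let $f\in\Lloc(\Omega)$. We consider the equation
\begin{equation}\label{eq:f}
-\Delta u+g(u)=f\quad\text{in }\Omega
\end{equation}
together with
\begin{equation}\label{eq:0}
-\Delta u+g(u)=0\quad\text{in }\Omega .
\end{equation}
In all that follows, $g:\R\to\R$ is continuous and nondecreasing, $g(0)\geq0$, and the Keller--Osserman condition holds:
\begin{equation}\label{KO}
\Phi(t):=\int_t^\infty\frac{ds}{\sqrt{2G(s)}}<\infty\quad\text{for all }t>0,
\qquad G(s):=\int_0^s g .
\end{equation}
A function $u$ is a \emph{subsolution} of \eqref{eq:f} if $u$ and $g(u)$ are locally integrable and $-\Delta u+g(u)\leq f$ as distributions. Supersolutions and solutions are defined in the same way. Inequalities between functions hold almost everywhere. When $\partial\Omega$ is compact and nonempty, a solution or supersolution $u$ is called \emph{large} if for every $m$ there is $\delta>0$ such that $u\geq m$ on $\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}$. We write $\CU_V=\{u\in\Lloc(\Omega):u\geq V\}$.

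For $f=0$, large solutions in regular bounded domains go back to Keller \cite{Ke} and Osserman \cite{Os}, and maximal solutions to Loewner and Nirenberg \cite{LN}. Recent accounts of these constructions are in \cite[Section 1]{LMV} and \cite[Section 2]{Ki}. For power nonlinearities, Brezis \cite{Br} solved \eqref{eq:f} in $\R^N$ with locally integrable data, and Labutin \cite{La} characterized the domains in which \eqref{eq:0} has a large solution. General $g$ and locally integrable $f$ were treated by Marcus and V\'eron \cite{MV}. Our purpose is to give a simpler proof of their two main results, \cite[Theorems 1.1 and 1.4]{MV}. The first holds in any domain.

\begin{theorem}\label{t:max}
If \eqref{eq:0} has a subsolution and $f\geq0$, then \eqref{eq:f} has a maximal solution $\bar u_f$. It dominates every subsolution of \eqref{eq:f}.
\end{theorem}

\begin{remark}
If $\Omega$ is contained in a ball $B_R=B_R(0)$, then \eqref{eq:0} always has a subsolution, namely $g(0)(|x|^2-R^2)/2N$.
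\end{remark}

The second result describes the behavior at the boundary.

\begin{theorem}\label{t:large}
Let $V$ be a subsolution of \eqref{eq:0} and let $f\geq0$.

{\rm(i)} Equation \eqref{eq:f} has a minimal solution $V_f$ in $\CU_V$, and $V_f$ increases with $f$.

{\rm(ii)} Suppose that $\partial\Omega$ is compact and nonempty and that $\Omega$ satisfies the classical Wiener criterion. Then \eqref{eq:f} has a minimal large solution in $\CU_V$. In particular $\bar u_f$ is large.

{\rm(iii)} If $\Omega$ is bounded and satisfies the classical Wiener criterion, then \eqref{eq:f} has a minimal large solution.

In each case the solution is also minimal among the supersolutions of the same class.
\end{theorem}

In \cite{MV} the maximal solution is a triple limit, taken over boundary values, truncations of $f$ and subdomains. Part (ii) rests on a second triple limit, on the extraction of a subsequence, and on boundary continuity for the nonlinear Dirichlet problem in a Wiener domain. Parts (i) and (iii) have their own approximation schemes. We replace all of these by the following statement, which is proved with one increasing sequence.

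\begin{theorem}\label{t:env}
Let $\CF$ be a nonempty family of subsolutions of \eqref{eq:f}. Then there is a solution $[\CF]$ of \eqref{eq:f} which dominates every member of $\CF$ and lies below every supersolution with this property.
\end{theorem}

The maximal solution corresponds to the family of all subsolutions, and $V_f$ to the family $\{V\}$. In a bounded Wiener domain the minimal large solution corresponds to
\[
\{m-g(m)\,b:\ m=1,2,\dots\},\qquad\text{where } -\Delta b=1\text{ in }\Omega,\quad b=0\text{ on }\partial\Omega .
\]
Thus $f$ is never truncated, no auxiliary large solutions are constructed, and no nonlinear boundary value problem is solved in an irregular domain. Apart from classical linear theory, we use only Kato's inequality and the solvability of the Dirichlet problem with $L^1$ data in a smooth bounded domain. The latter is also used in \cite{MV}, and neither involves \eqref{KO} or $\partial\Omega$. The Keller--Osserman estimate is proved below in the form that we need.

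\begin{remark}
The ingredients of the proof are known, and the simplification lies in how they are combined. Theorem \ref{t:env} is a version of Perron's method. Least solutions above subsolutions, and suprema of families of positive solutions, are standard in boundary trace theory; see Dynkin \cite{Dy} and, for a parabolic version, \cite[Section 3]{GV}. Ponce \cite{Po} develops Perron's method for $L^1$ subsolutions of Dirichlet problems. For a family with one member, our sequence is the one used in \cite{MV} for part (i). The subtraction of a potential of $f$ in Lemma \ref{l:KO} also comes from \cite{MV}, and the barrier in that lemma is the usual one built from the one-dimensional blow-up profile. Subsolutions of the form $m-g(m)b$ are likewise familiar; they appear, for another purpose, in \cite[Section 3]{Ki}.
\end{remark}

Since $\bar u_f$ dominates all subsolutions, uniqueness for convex $g$ takes only a few more lines.

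\begin{theorem}\label{t:uniq}
Let $g$ be convex, let $V$ be a subsolution of \eqref{eq:0} and let $f\geq0$.

{\rm(i)} The only solution of \eqref{eq:f} that dominates $\bar u_0$ is $\bar u_f$.

{\rm(ii)} Let $\Omega$ be as in Theorem \ref{t:large}{\rm(ii)}. If \eqref{eq:0} has a unique large solution in $\CU_V$, then so does \eqref{eq:f}. For bounded $\Omega$ the same is true with the words ``in $\CU_V$'' omitted.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.5]{MV}, assertion (ii) is stated without the Wiener criterion. We prove it only under that hypothesis. It plays no part in the other proofs.
\end{remark}

\section{Existence of a maximal solution}

We use Kato's inequality \cite{Ka} in the following form. If $O$ is open and $z,F\in\Lloc(O)$, then
\begin{equation}\label{kato}
\Delta z\geq F\quad\Longrightarrow\quad\Delta z^+\geq F\chi_{\{z>0\}} .
\end{equation}
(Mollifications satisfy $\Delta\theta(z_\varepsilon)\geq\theta'(z_\varepsilon)F_\varepsilon$ for smooth convex $\theta$ with $0\leq\theta'\leq1$. Let $\varepsilon\to0$, and then let $\theta(t)\to t^+$ with $\theta'\to\chi_{(0,\infty)}$.)

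\begin{lemma}\label{l:mp}
Let $z,F\in\Lloc(O)$ and $\Delta z\geq F$.

{\rm(a)} If $F$ is bounded below on $\{z>0\}$, then $z$ is locally bounded above.

{\rm(b)} Let $F\geq0$ on $\{z>0\}$. If $z\leq0$ outside a compact subset of $O$, or if $z$ is dominated by a Green potential of $O$, then $z\leq0$.
\end{lemma}

\begin{proof}
In (a), \eqref{kato} shows that $z^++c|x|^2$ is subharmonic for some $c\geq0$. In (b), $z^+$ itself is subharmonic. A nonnegative subharmonic function vanishes if it has compact support or is dominated by a potential \cite[Chapters 3 and 4]{AG}.
\end{proof}

Let $D\Subset\Omega$ be a smooth domain, with Green operator $\GG$ and Poisson operator $\PP$. For every $h\in L^1(\partial D)$ there is $u\in L^1(D)$ such that $g(u)\dist(\cdot,\partial D)\in L^1(D)$ and
\begin{equation}\label{dir}
u=\PP[h]+\GG[f-g(u)] .
\end{equation}
This is the classical $L^1$ existence theorem of Brezis and Strauss \cite{BS}, as extended by Brezis to $L^1$ boundary data; see \cite[Section 2.1]{MVb}. (The normalization $g(0)=0$ used there is obtained by subtracting $g(0)$ from $g$ and $f$.) We call $u$ the solution in $D$ with data $h$.

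If $v$ is a subsolution or a supersolution near $\bar D$, then $\Delta v$ is a Radon measure. Hence $v\in W^{1,1}_{loc}$ and $v$ has a trace in $L^1(\partial D)$. Inequalities between such functions pass to their traces.

\begin{lemma}\label{l:dir}
Let $u$ be the solution in $D$ with data $h$. If $v$ is a subsolution near $\bar D$ and $v\leq h$ on $\partial D$, then $v\leq u$ in $D$. The same holds for supersolutions, with both inequalities reversed.
\end{lemma}

\begin{proof}
Green's formula, applied to mollifications of $v$, gives in the limit $v\leq\PP[h]+\GG[f-g(v)]$. So $z=v-u$ satisfies $z\leq\GG[\,|g(u)-g(v)|\,]$ and $\Delta z\geq g(v)-g(u)$. Lemma \ref{l:mp}(b) gives $z\leq0$. For a supersolution take $z=u-v$.
\end{proof}

Condition \eqref{KO} enters through the next lemma.

\begin{lemma}\label{l:KO}
Let $B'\Subset\Omega$ be a ball with center $y$. There are a ball $B=B_r(y)\Subset B'$ and a function $W\in\Lloc(B)$ such that $v\leq W$ in $B$ for every subsolution $v$ of \eqref{eq:f} in $B'$.
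\end{lemma}

\begin{proof}
By \eqref{KO}, $G$ and $g$ are positive on $(0,\infty)$. The function $\psi=\Phi^{-1}$ satisfies $\psi(0+)=\infty$, $\psi'=-\sqrt{2G(\psi)}$ and $\psi''=g(\psi)$. Since $G(t)\leq tg(t)$ and $G$ is increasing,
\[
\frac{\sqrt{2G(t)}}{g(t)}\leq\frac{2t}{\sqrt{2G(t)}}\leq4\Phi(t/2)\longrightarrow0\quad\text{as }t\to\infty .
\]
Put $U(x)=\psi(r^2-|x-y|^2)$. Then $U\geq\psi(r^2)$ in $B$ and $U\to\infty$ at $\partial B$. For $r$ small enough,
\[
\Delta U=4|x-y|^2g(U)+2N\sqrt{2G(U)}\leq g(U)\quad\text{in }B .
\]
Let $w\geq0$ be the Green potential of $|f|$ in $B'$. Then $\Delta(v-w)\geq g(v)$, and $g(v)\geq0$ where $v>w$. By Lemma \ref{l:mp}(a), $v-w$ is bounded above on $B$, so $z=v-w-U$ is negative near $\partial B$. Also $\Delta z\geq g(v)-g(U)$, and $v>U$ where $z>0$. By Lemma \ref{l:mp}(b), $v\leq W:=U+w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:env}]
The space $\Lloc(\Omega)$ is separable and metrizable, so $\CF$ contains a dense sequence $v_1,v_2,\dots$. Let $\Omega_1\Subset\Omega_2\Subset\cdots$ be smooth domains with union $\Omega$, and let
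\[
u_n=\text{the solution in $\Omega_n$ with data }\max(v_1,\dots,v_n).
\]
By Lemma \ref{l:dir}, $u_n\geq v_1,\dots,v_n$ in $\Omega_n$. By the same lemma, $u_n$ lies below every supersolution that dominates $v_1,\dots,v_n$ near $\bar\Omega_n$. In particular $u_n\leq u_{n+1}$ in $\Omega_n$. By Lemma \ref{l:KO}, $u=\lim u_n$ is locally integrable, and $u_n\to u$ in $\Lloc(\Omega)$.

For $0\leq\zeta\in C_c^\infty(\Omega)$ and large $n$,
\[
\int g(u_n)\zeta\,dx=\int u_n\Delta\zeta\,dx+\int f\zeta\,dx .
\]
The right side converges and $g(u_n)\uparrow g(u)$. By monotone convergence, $g(u)\in\Lloc(\Omega)$ and $u$ solves \eqref{eq:f}. It dominates every $v_i$ and so, by density, every member of $\CF$. A supersolution that dominates $\CF$ dominates every $u_n$, and hence $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
Let $\CF$ be the family of all subsolutions of \eqref{eq:f}. Since $f\geq0$, it contains the given subsolution of \eqref{eq:0}. Take $\bar u_f=[\CF]$.
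\end{proof}

\section{Existence of a large solution}

\begin{proof}[Proof of Theorem \ref{t:large}{\rm(i)}]
Take $V_f=[\{V\}]$. If $f\leq f'$, then $V_{f'}$ is a supersolution of \eqref{eq:f} that dominates $V$, so $V_f\leq V_{f'}$.
\end{proof}

The Wiener criterion requires that, at every $y\in\partial\Omega$,
\[
\int_0^1C_{1,2}\big(B_s(y)\setminus\Omega\big)\,\frac{ds}{s^{N-1}}=\infty .
\]
By Wiener's theorem \cite{Wi} (see also \cite[Chapter 7]{AG}), if a bounded open set satisfies this criterion, then every continuous function on its boundary has a continuous harmonic extension.

Assume that $\partial\Omega$ is compact and nonempty and that the criterion holds. Choose a ball $B_R\supset\partial\Omega$ and put
\[
D=\Omega\cap B_R,\qquad S=\Omega\cap\partial B_R .
\]
If $\Omega$ is bounded, then $D=\Omega$ and $S=\emptyset$. In all cases $\partial D$ is the disjoint union of the compact sets $\partial\Omega$ and $S$, and $D$ satisfies the Wiener criterion. Subtracting $|x|^2/2N$ from the harmonic extension of $\chi_S+|x|^2/2N$, we obtain $b\in C(\bar D)\cap C^\infty(D)$ with
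\[
-\Delta b=1\ \text{ in }D,\qquad b=0\ \text{ on }\partial\Omega,\qquad b=1\ \text{ on }S .
\]
By the maximum principle $b\geq0$. For $m=1,2,\dots$ and constants $c_m\geq g(m)$ to be chosen, put
\[
v_m=m-c_mb .
\]
Then $v_m\leq m$ and $\Delta v_m=c_m\geq g(m)\geq g(v_m)$. Hence $v_m$ is a subsolution of \eqref{eq:f} in $D$. These functions have two properties.

\smallskip
(A) \emph{A solution that dominates every $v_m$ in $D$ is large.} Indeed, $v_m\geq m-1$ near $\partial\Omega$.

\smallskip
(B) \emph{If $u$ is a large supersolution of \eqref{eq:f} and $v_m\leq u$ near $S$, then $v_m\leq u$ in $D$.} Indeed, $v_m\leq m\leq u$ near $\partial\Omega$, so Lemma \ref{l:mp}(b) applies in $D$ with $z=v_m-u$ and $F=g(v_m)-g(u)$.

\begin{proof}[Proof of Theorem \ref{t:large}{\rm(ii)}]
We have $\Delta(-V_f)=f-g(V_f)\geq-g(0)$ where $V_f<0$. By Lemma \ref{l:mp}(a), $V_f$ is bounded below near the compact set $S$. Since $b\geq1/2$ near $S$, we can take $c_m$ so large that $v_m\leq V_f$ near $S$. Put
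\[
\tilde v_m=\max(V_f,v_m)\ \text{ in }D,\qquad\tilde v_m=V_f\ \text{ in }\Omega\setminus D .
\]
In $D$ we have $\tilde v_m=V_f+(v_m-V_f)^+$, and \eqref{kato} gives
\[
\Delta\tilde v_m\geq\chi_{\{v_m>V_f\}}\Delta v_m+\chi_{\{v_m\leq V_f\}}\Delta V_f\geq g(\tilde v_m)-f .
\]
In a neighborhood of $\Omega\setminus D$ we have $\tilde v_m=V_f$. So $\tilde v_m$ is a subsolution in $\Omega$.

The solution $\underline u=[\{\tilde v_m:m\geq1\}]$ belongs to $\CU_V$, and it is large by (A). Let $u\in\CU_V$ be a large supersolution. Then $u\geq V_f$ by (i), and so $u\geq v_m$ in $D$ by (B). Thus $u\geq\tilde v_m$ for every $m$, which gives $u\geq\underline u$. Finally, $\bar u_f\geq\underline u$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}{\rm(iii)}]
Now $D=\Omega$ and $S=\emptyset$. Take $c_m=g(m)$. The solution $[\{v_m:m\geq1\}]$ is large by (A), and it lies below every large supersolution by (B).
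\end{proof}

\section{Uniqueness}

\begin{proof}[Proof of Theorem \ref{t:uniq}{\rm(i)}]
Since $\bar u_0$ is a subsolution of \eqref{eq:f}, we have $\bar u_f\geq\bar u_0$. Let $u\geq\bar u_0$ be any solution of \eqref{eq:f} and put $d=\bar u_f-u\geq0$. The function $\bar u_0+d$ lies between $\bar u_0$ and $\bar u_f$, so $g(\bar u_0+d)\in\Lloc(\Omega)$. By convexity,
\[
\Delta(\bar u_0+d)=g(\bar u_0)+g(u+d)-g(u)\geq g(\bar u_0+d).
\]
Thus $\bar u_0+d$ is a subsolution of \eqref{eq:0}. By Theorem \ref{t:max}, $\bar u_0+d\leq\bar u_0$, so $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniq}{\rm(ii)}]
Existence follows from Theorem \ref{t:large}. By hypothesis, $\bar u_0$ is the minimal large solution of \eqref{eq:0} in the class considered. A large solution of \eqref{eq:f} in this class is a large supersolution of \eqref{eq:0}, so it dominates $\bar u_0$ by the last assertion of Theorem \ref{t:large}. By (i) it equals $\bar u_f$.
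\end{proof}

\end{document}
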